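\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\lm}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

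\begin{document}

\title{A short proof of non-compactness for the spinorial Yamabe-type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be a metric and $f$ a function on the sphere $S^m$, and consider the spinorial Yamabe-type equation
\[
D_g\psi=f(x)|\psi|^{\frac2{m-1}}\psi .
\]
Isobe, Sire and Xu found blowing-up sequences of solutions in two situations: $1)$ $f\equiv1$ and $g$ is a suitable $C^k$ metric, not locally conformally flat, with $m\geq4k+2$; $2)$ $g$ is round and $f$ is a suitable non-constant $C^2$ function.

We give one short, self-contained argument for both theorems. The metric is twisted along a helix of high frequency. Its Dirac operator is then explicit, and a zeroth order term dominates the energy, so the linearized equation never has to be solved. The argument needs only $m\geq2k+2$ in the first situation and gives $f\in C^m$ in the second.
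\end{abstract}

\tableofcontents

\section{Introduction}

The Yamabe problem asks for metrics of constant scalar curvature in a given conformal class. Away from the round sphere, and under the positive mass theorem, its normalized solutions form a compact set for smooth metrics in dimensions up to $24$ \cite{KMS}. Compactness fails in higher dimensions \cite{Brendle,BrMa}, and it fails earlier for metrics with only finitely many derivatives \cite{BM}.

Spin geometry has a parallel problem. On a closed spin manifold $(M,g,\sigma)$ of dimension $m\geq2$, with Dirac operator $D_g$ and a given function $f$, one looks for spinor fields satisfying
\begin{equation}\label{SY}
D_g\psi=f(x)|\psi|^{\frac2{m-1}}\psi .
\end{equation}
This equation has two geometric uses. For $f\equiv1$, its solutions bound the B\"ar--Hijazi--Lott invariant
\[
\lm_{min}^+(M,g,\sigma)=\inf_{\hat g\in[g]}\lm_1^+(\hat g)\Vol(M,\hat g)^{\frac1m}
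\]
from above, where $\lm_1^+$ is the first positive Dirac eigenvalue. The invariant is at most $\frac m2\om_m^{1/m}$, where $\om_m$ is the volume of the round sphere $(S^m,g_{S^m})$, and one wants to know when the inequality is strict \cite{Ammann,AGHM}. For $m=2$, solutions describe surfaces in $\R^3$ with mean curvature $f$ \cite{Ammann}. The scalar theory suggests the following question.

\begin{Ques}
Can solutions of \eqref{SY} on $S^m$ blow up when $g$ is not conformally round, or when $f$ is not constant?
\end{Ques}

Isobe, Sire and Xu \cite[Theorems 1.2 and 1.4]{ISX} showed that they can in both cases. For the metric they use diagonal perturbations. The leading term of the reduced energy then contains the inverse of the linearized operator, and its sign comes from a long computation in \cite[Section 4.2]{IX}. For the function they use the Morse and degree theory of \cite{IX}. More recently, Wei and Xu \cite{WX} obtained smooth metrics for $m\geq20$, by combining the framework of \cite{IX} with Brendle's Weyl-type perturbations and a detailed study of the reduced energy.

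Our purpose is to prove the two theorems of \cite{ISX} without these computations. The first is stated there for $m\geq4k+2$.

\begin{Thm}\label{thm metric}
Let $k\geq1$ and $m\geq2k+2$. There are a $C^k$ metric $g$ on $S^m$, as close to $g_{S^m}$ in $C^k$ as we wish, and $C^1$ spinors $\psi_1,\psi_2,\dots$ such that:
\begin{itemize}
\item[$(1)$] the Weyl tensor of $g$ is nonzero on an open set where $g$ is smooth, so $g$ is not locally conformally flat;
\item[$(2)$] $\psi_i\not\equiv0$ and $D_g\psi_i=|\psi_i|^{\frac2{m-1}}\psi_i$;
\item[$(3)$] the integrals $\int_{S^m}|\psi_i|^{\frac{2m}{m-1}}d\vol_g$ are strictly less than $(\frac m2)^m\om_m$ and converge to it;
\item[$(4)$] $\sup_{S^m}|\psi_i|\to\infty$.
\end{itemize}
Furthermore, $\lm_{min}^+(S^m,g,\sigma)<\frac m2\om_m^{1/m}$.
\end{Thm}

\begin{Rem}
The metric is smooth except at one point. We do not recover the smooth examples of \cite{WX}.
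\end{Rem}

The second theorem is stated in \cite{ISX} with $f\in C^2$.

\begin{Thm}\label{thm potential}
Let $m\geq2$ and $g=g_{S^m}$. There are a positive non-constant function $f\in C^m(S^m)$ and $C^1$ spinors $\psi_1,\psi_2,\dots$ such that:
\begin{itemize}
\item[$(1)$] each $\psi_i$ solves \eqref{SY} and has no zero;
\item[$(2)$] $\int_{S^m}f^l|\psi_i|^{\frac{2m}{m-1}}d\vol_g\to(\frac m2)^m\om_m$ for $l=1,2$;
\item[$(3)$] $\sup_{S^m}|\psi_i|\to\infty$.
\end{itemize}
\end{Thm}

\begin{Rem}
For $m=2$ this gives a non-compact family of embedded spheres in $\R^3$ with the same mean curvature function, as explained in \cite[Remark 1.5]{ISX}.
\end{Rem}

Here is the idea of the proof. Stretch the $(x_1,x_2)$-plane by $e^{\pm\eps}$ along two perpendicular axes, and let these axes rotate with frequency $N/2$ as $x_3$ varies. As long as $N\eps\leq1$, the Dirac operator changes by $O(\eps)$ \emph{uniformly in $N$}. So the correction produced by the Lyapunov--Schmidt reduction costs only $O(\eps^2)$ in energy. But the new operator contains a potential of size $N\eps^2$, which takes both signs on spinors. For a large fixed $N$ this potential dominates, and no other term has to be computed. We repeat the twist on a geometric sequence of annuli shrinking to a point, and the interactions add up to a geometric series. The same summation proves Theorem \ref{thm potential} once we restrict to radial spinors.

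Several ingredients come from earlier work. Downes, Levitin and Vassiliev \cite[Section 8]{DLV} used a helical metric to produce spectral asymmetry on the $3$-torus. Our contribution is to localize it and to use its frequency as a large parameter in the nonlinear problem. A Clifford term whose sign depends on the spinor also plays a role in \cite{WX}. The reduction is the standard one of \cite{AM}, and superposing infinitely many perturbations is the strategy of \cite{BM,ISX}. A reduction among radial spinors was carried out by Li, Tang and Zhang \cite{LTZ}. No result of these papers is assumed below. We use only basic spin geometry \cite{Friedrich} and standard linear elliptic theory.

Section \ref{sec prelim} fixes the setting, and Section \ref{sec abstract} proves the abstract blow-up theorem. Sections \ref{sec metric} and \ref{sec potential} apply it to the two problems. The Appendix proves two known lemmas for completeness.

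\section{Preliminaries}\label{sec prelim}

\subsection{Passing to $\R^m$}

Put $p=\frac{2m}{m-1}$ and $q=\frac{2m}{m+1}$. Let $\mbs_m$ be the spinor module, $d$ its real dimension, and $(\cdot,\cdot)$ the real part of its hermitian product. All vector spaces are regarded as real. Clifford multiplication by the standard basis is given by skew-symmetric operators $e_j$ with $e_ie_j+e_je_i=-2\delta_{ij}$. A vector $x$ acts as $\sum x_je_j$, and $D=\sum e_j\pa_j$.

In stereographic coordinates $g_{S^m}=\mu^2g_{\R^m}$, with $\mu=2/(1+|x|^2)$. If a metric $\tilde g$ on $\R^m$ is Euclidean outside the unit ball, then $g=\mu^2\tilde g$ is a metric on $S^m$. The conformal covariance of the Dirac operator reads
\begin{equation}\label{conformal}
D_g\psi=\mu^{-\frac{m+1}2}D_{\tilde g}\va\qquad\text{for }\ \psi=\mu^{-\frac{m-1}2}\va ,
\end{equation}
and it holds for any other conformal factor as well. Thus $|\psi|^pd\vol_g=|\va|^pd\vol_{\tilde g}$, and \eqref{SY} becomes $D_{\tilde g}\va=f|\va|^{p-2}\va$. It is enough to find solutions in $W^{1,q}$, by the following standard fact (see Appendix \ref{app regularity}).

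\begin{Lem}\label{regularity}
If $g\in C^{1,\alpha}$ for some $\alpha>0$ and $f\in C^1$, then every $W^{1,q}$ solution of \eqref{SY} on $S^m$ is of class $C^1$.
\end{Lem}

\subsection{Function spaces}

Write $|\cdot|_s$ for the $L^s$ norm. Let $Y=L^q(\R^m,\mbs_m)$, and let $X$ be the completion of $C_c^\infty(\R^m,\mbs_m)$ in the norm $\|\va\|=|D\va|_q$. The Calder\'on--Zygmund and Sobolev inequalities give
\begin{equation}\label{sobolev}
|\nabla\va|_q+|\va|_p\leq C\|\va\| .
\end{equation}
Since $\frac1p+\frac1q=1$, the pairing $\inp{\phi}{\va}=\int(\phi,\va)\,dx$ is bounded on $Y\times X$.

The round Dirac operator is an isomorphism $W^{1,q}(S^m)\to L^q(S^m)$, and spinors vanishing near the pole are dense in $W^{1,q}(S^m)$ because $q<m$. Hence the two weights in \eqref{conformal} identify $X$ with $W^{1,q}(S^m)$, $Y$ with $L^q(S^m)$, and the pairing with the $L^2$ product of the sphere. In particular, $D:X\to Y$ is an isomorphism.

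The unperturbed functional is
\[
\cj_0(\va)=\frac12\inp{D\va}{\va}-\frac1p\int|\va|^pdx,\qquad \nabla\cj_0(\va)=D\va-|\va|^{p-2}\va\in Y,
\]
where gradients of functionals refer to the pairing. As $p>2$, the map $\va\mapsto|\va|^{p-2}\va$ is $C^1$ from $L^p$ to $L^q$, and it is Lipschitz on bounded sets. The dilations
\[
\La_R\va(x)=R^{\frac{m-1}2}\va(Rx),\qquad R>0,
\]
preserve $\|\cdot\|$, $|\cdot|_p$ and $\cj_0$.

\subsection{The critical manifold}

For $\lm>0$, $\xi\in\R^m$ and a unit spinor $\ga\in\mbs_m$, the standard bubble is
\[
z=z_{\lm,\xi,\ga}=\rho\,\big(\lm-(x-\xi)\big)\ga,\qquad \rho=\frac{(m\lm)^{\frac{m-1}2}}{(\lm^2+|x-\xi|^2)^{\frac m2}} .
\]
From $\pa_jz=(\pa_j\log\rho)z-\rho\,e_j\ga$ and the Clifford relations we get
\begin{equation}\label{bubble}
|z|^{p-2}=\frac{m\lm}{\lm^2+|x-\xi|^2},\qquad Dz=|z|^{p-2}z,\qquad (e_i\pa_jz+e_j\pa_iz,z)=\frac2m\delta_{ij}|z|^p .
\end{equation}
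Hence $\int|z|^pdx=(\frac m2)^m\om_m$ and $\cj_0(z)=c_0:=\frac1{2m}(\frac m2)^m\om_m$.

The map $(\lm,\xi,\ga)\mapsto z$ is a smooth injective immersion into $X$: one reads off $(\lm,\xi)$ from $|z|$, and then $\ga$ from $z(\xi)$. We identify its image $\cm$ with the parameter manifold, of dimension $m+d$. Dilations and translations preserve $\cm$. For $z$ in a compact subset of $\cm$ we have $|z|\leq C(1+|x|)^{1-m}$ and $|\nabla z|\leq C(1+|x|)^{-m}$. Therefore, for all $R>0$,
\begin{equation}\label{decay}
|\La_Rz|+|\nabla\La_Rz|\leq C(1+R)^{-\frac{m-1}2}\qquad\text{on }\ \Om:=\{\tfrac12<|x|<1\}.
\end{equation}

Let $L_z:X\to Y$ be the derivative of $\nabla\cj_0$ at $z\in\cm$. It is symmetric for the pairing. The next lemma is due to Isobe \cite{Isobe13}, and Appendix \ref{app kernel} contains a short proof.

\begin{Lem}\label{nondegenerate}
$L_z-D$ is compact and $\ker L_z=T_z\cm$.
\end{Lem}

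Now fix $\ga$, and write $t=|x|$ and $\hat x=x/t$. We call a spinor \emph{radial} if it has the form $(u(t)+v(t)\hat x)\ga$ with $u,v$ real. Its squared length is $u^2+v^2$, and
\begin{equation}\label{radial}
D\big((u+v\hat x)\ga\big)=\Big(-v'-\frac{m-1}tv+u'\hat x\Big)\ga .
\end{equation}
The radial spinors form closed subspaces $X_\ga\subset X$ and $Y_\ga\subset Y$, and $\nabla\cj_0$ maps $X_\ga$ to $Y_\ga$. Put $\cm_\ga=\{z_{\lm,0,\ga}:\lm>0\}$.

\begin{Lem}\label{radial lemma}
$D:X_\ga\to Y_\ga$ is an isomorphism, and $X_\ga\cap\ker L_z=T_z\cm_\ga$ for $z\in\cm_\ga$.
\end{Lem}

\begin{proof}
The range of the isometry $D|_{X_\ga}$ is closed. It contains $(a+b\hat x)\ga$ for all $a,b\in C_c^\infty(0,\infty)$: take $u=-\int_t^\infty b\,ds$ and $v=-t^{1-m}\int_0^ts^{m-1}a\,ds$ in \eqref{radial}. So the range is $Y_\ga$.

Suppose that the tangent vector $\tau\in T_z\cm$ given by $(\dot\lm,\dot\xi,\dot\ga)$ is radial. Then $(\tau,z)$ is a radial function, so $\dot\xi=0$ by \eqref{bubble}. Also $\tau(0)\in\R\ga$, so $\dot\ga=0$.
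\end{proof}

\section{The abstract framework}\label{sec abstract}

Let $\cp$ be the Banach space of perturbations
\[
G(\va)=\frac12\inp{A\va}{\va}-\frac1p\int K|\va|^pdx,\qquad \|G\|=\|A\|+|K|_\infty,
\]
where $A:X\to Y$ is bounded and symmetric and $K\in L^\infty(\R^m)$. Composition with $\La_R$ is an isometry of $\cp$, and $|\nabla(G\circ\La_R)(\va)|_q=|\nabla G(\La_R\va)|_q$.

By Lemma \ref{radial lemma}, this whole section applies without change to the \emph{radial setting}, in which $X,Y,\cm$ are replaced by $X_\ga,Y_\ga,\cm_\ga$ and $K$ is radial.

\subsection{The finite-dimensional reduction}

\begin{Prop}\label{reduction}
Let $U\subset\cm$ be open and relatively compact. There are $\delta,C>0$ with the following property. If $\|G\|<\delta$ and $\cj=\cj_0+G$, then there is a $C^1$ map $w:\overline U\to X$ such that, with $\cj^{red}(z)=\cj(z+w(z))$,
\begin{equation}\label{reduction estimates}
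\|w(z)\|\leq C|\nabla G(z)|_q,\qquad |\cj^{red}(z)-c_0-G(z)|\leq C|\nabla G(z)|_q^2 .
\end{equation}
If $z\in U$ is a critical point of $\cj^{red}$, then $\nabla\cj(z+w(z))=0$.
\end{Prop}

\begin{proof}
We work on the sphere, so that $X\subset Y$. Let $\Pi_z:Y\to T_z\cm$ be the $L^2$-orthogonal projection, and consider the $C^1$ map
\[
\Phi(G,z,w)=(I-\Pi_z)\nabla\cj(z+w)+\Pi_zw\in Y .
\]
By symmetry $\Pi_zL_z=0$. Hence $\Phi(0,z,0)=0$ and $\pa_w\Phi(0,z,0)=L_z+\Pi_z$. If $(L_z+\Pi_z)w=0$, then $\Pi_zw=0$ and $L_zw=0$, so $w=0$ by Lemma \ref{nondegenerate}. Being an injective compact perturbation of $D$, the operator $L_z+\Pi_z$ is invertible.

The implicit function theorem now solves $\Phi=0$ by a $C^1$ map $w=w(G,z)$, for $z\in\overline U$ and $G$ small. Since $w(0,z)=0$, both $w$ and $\pa_zw$ tend to $0$ uniformly on $\overline U$ as $G\to0$. We have
\[
-(I-\Pi_z)\nabla G(z)=\Phi(G,z,w)-\Phi(G,z,0)=\Big(\int_0^1\pa_w\Phi(G,z,sw)\,ds\Big)w ,
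\]
and the operator in parentheses is close to $L_z+\Pi_z$. This gives the first estimate. The second follows from $\cj(z+w)-\cj(z)=\int_0^1\inp{\nabla\cj(z+sw)}{w}\,ds$ and $|\nabla\cj(z+sw)|_q\leq|\nabla G(z)|_q+C\|w\|$.

Finally, $\Phi=0$ implies that $\tau=\nabla\cj(z+w)$ lies in $T_z\cm$. At a critical point of $\cj^{red}$ we get $0=\inp{\tau}{\tau+\pa_zw[\tau]}\geq\frac12\inp{\tau}{\tau}$ if $\delta$ is small. Hence $\tau=0$.
\end{proof}

\subsection{Perturbations at infinitely many scales}

Let $\Ga:\cm\to\R$ be continuous, negative somewhere, and tending to $0$ at infinity in $\cm$. Let $\nu>0$, and let $G_{N,\eps}\in\cp$ be given for $N\geq1$ and $0<\eps\leq1/N$. We assume that for each compact subset of $\cm$ there is a constant $C$, \emph{independent of $N$ and $\eps$}, such that for all $z$ in this subset and all $R>0$:
\begin{itemize}
\item[$(A1)$] $\|G_{N,\eps}\|\leq C\eps$;
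\item[$(A2)$] $|G_{N,\eps}(z)-N\eps^2\Ga(z)|\leq C\eps^2$;
\item[$(A3)$] $|\nabla G_{N,\eps}(\La_Rz)|_q\leq C\eps(1+R)^{-\nu}$ and $|G_{N,\eps}(\La_Rz)|\leq CN\eps^2(1+R)^{-2\nu}$.
\end{itemize}

\begin{Thm}\label{abstract theorem}
Let $0<\beta<\nu$. There is $N\geq1$ such that, for all sufficiently small $r>0$, the functional
\[
\cj=\cj_0+\sum_{j\geq1}G_{N,\eps_j}\circ\La_{r^j},\qquad \eps_j=r^{\beta j},
\]
has critical points $\va_1,\va_2,\dots$, that is, zeros of $\nabla\cj$, with $\cj(\va_i)<c_0$ and
\begin{equation}\label{concentration}
\int\eta\,|\va_i|^pdx\to\eta(0)\Big(\frac m2\Big)^m\om_m\qquad\text{for every bounded continuous }\eta .
\end{equation}
In particular, $\|\va_i\|_{L^\infty(\{|x|<1\})}\to\infty$.
\end{Thm}

\begin{proof}
Choose $z_0\in\cm$ with $\Ga(z_0)=-2a<0$, and put $U=\{\Ga<-a\}$. This set is open and relatively compact, and $\Ga=-a$ on $\pa U$. Take $\delta$ from Proposition \ref{reduction}, and take $C$ from $(A1)$--$(A3)$ for $\overline U$. Given $N$, let $r$ be so small that
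\[
\theta:=\sum_{l\geq1}\big(r^{\beta l}+r^{(\nu-\beta)l}\big)\qquad\text{satisfies}\qquad N\theta\leq1,\quad C\theta<\delta .
\]
Note that $\sum_j\eps_j\leq\theta\leq1/N$.

Fix $i\geq1$ and rescale the $i$-th term to unit size. That is, write
\[
\cj=(\cj_0+G)\circ\La_{r^i},\qquad G=\sum_{j\geq1}G_{N,\eps_j}\circ\La_{r^{j-i}} .
\]
By $(A1)$ we have $\|G\|<\delta$. Summing separately over $j>i$ and $j<i$ gives
\[
\sum_{j\neq i}\eps_j(1+r^{j-i})^{-\nu}\leq\theta\eps_i .
\]
So $(A2)$ and $(A3)$ yield, for $z\in\overline U$,
\[
|\nabla G(z)|_q\leq C(1+\theta)\eps_i\leq2C\eps_i,\qquad
|G(z)-N\eps_i^2\Ga(z)|\leq C(1+N\theta^2)\eps_i^2\leq2C\eps_i^2 .
\]
By \eqref{reduction estimates}, the reduced functional of $\cj_0+G$ satisfies
\[
|\cj^{red}-c_0-N\eps_i^2\Ga|\leq C_1\eps_i^2\qquad\text{on }\overline U,
\]
with $C_1$ independent of $N$, $r$ and $i$. Fix $N\geq1$ with $Na>2C_1$. Then
\[
\cj^{red}(z_0)<c_0-\tfrac32Na\,\eps_i^2<\min_{\pa U}\cj^{red}.
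\]
Thus $\cj^{red}$ attains its minimum over $\overline U$ at some $z_i\in U$, and the minimum is less than $c_0$. Proposition \ref{reduction} provides a critical point $\va_i$ of $\cj$ at this level, with $\La_{r^i}\va_i=z_i+w_i$ and $\|w_i\|=O(\eps_i)$.

Now $\int\eta|\va_i|^pdx=\int\eta(r^ix)|z_i+w_i|^pdx$, and the $z_i$ lie in a compact subset of $\cm$. This gives \eqref{concentration}. Since the limit measure has an atom at $0$, no subsequence of $(\va_i)$ is uniformly bounded near $0$.
\end{proof}

\section{Non-compactness from the metric}\label{sec metric}

In this section $m\geq4$.

\subsection{A single twist}

Fix $\chi\in C_c^\infty(\Om,[0,1])$ equal to $1$ on some ball. For $N\geq1$ and $0<\eps\leq1/N$, define the symmetric matrices
\[
Q(\vartheta)=\begin{pmatrix}\cos\vartheta&\sin\vartheta\\ \sin\vartheta&-\cos\vartheta\end{pmatrix},\qquad
H(x)=\chi(x)\begin{pmatrix}Q(Nx_3)&0\\0&0_{m-2}\end{pmatrix},\qquad
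B=(b_{ij})=e^{\eps H}.
\]
Let $\tilde g=B^{-2}$. Since $\tr H=0$, its volume form is $dx$. We trivialize its spinor bundle by the orthonormal frame $E_i=B\pa_i$. Put $s=\eps\chi$ and $W=e_1e_2e_3$. As $Q^2=I$, the upper $2\times2$ block of $B$ is $\cosh s+Q\sinh s$.

\begin{Lem}\label{twist}
We have $D_{\tilde g}=D+A$, where
\begin{equation}\label{A}
A=\sum_{i,j=1}^2e_i\Big((b_{ij}-\delta_{ij})\pa_j+\frac12(\pa_jb_{ij})\Big)+\frac N2\sinh^2(s)\,W .
\end{equation}
Moreover, the Weyl tensor of $\tilde g$ is nonzero on the ball where $\chi=1$.
\end{Lem}

\begin{proof}
In any orthonormal frame,
\[
D_{\tilde g}=\sum_ie_iE_i+\frac14\sum_{i,j,l}\tilde g(\nabla_{E_i}E_j,E_l)\,e_ie_je_l .
\]
The terms of the second sum with a repeated index add up to $\frac12\sum_i(\diver E_i)e_i$, and $\diver E_i=\sum_j\pa_jb_{ij}$. The connection is torsion free and $[E_i,E_j]=E_i(B)\pa_j-E_j(B)\pa_i$, so the terms with distinct indices add up to
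\[
\frac18\sum_{\text{distinct}}\tilde g([E_i,E_j],E_l)\,e_ie_je_l=\frac14\sum_{\text{distinct}}\big(B^{-1}E_i(B)\big)_{lj}\,e_ie_je_l
\]
(compare \cite[Proposition 3.2]{AGHM}). Only the skew-symmetric part of $B^{-1}dB$ contributes. This matrix vanishes outside the upper block, where it equals
\[
Q\,ds+(\cosh s-Q\sinh s)\sinh s\;Q'\,N\,dx_3 .
\]
Here $Q$ and $Q'$ are symmetric, while $QQ'=\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$. So the skew-symmetric part has $(2,1)$ entry $N\sinh^2(s)\,dx_3$. In the sum we must have $\{j,l\}=\{1,2\}$, hence $i\geq3$ and $E_i=\pa_i$. Only $i=3$ survives, and it gives $\frac N2\sinh^2(s)W$. This proves \eqref{A}.

Where $\chi=1$, the metric is the product of $h(x_3)+dx_3^2$ with the flat $\R^{m-3}$. Here $h=e^{-2\eps Q(Nx_3)}$ is a family of flat metrics on the plane, with $\det h=1$ and $h'\neq0$. So the shape operator $S=\frac12h^{-1}h'$ of these planes is trace free and nonzero. By the Gauss and Riccati equations, the sectional curvatures $\kappa_{ij}$ in the frame $(E_i)$ satisfy
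\[
\kappa_{12}=-\det S>0,\qquad\kappa_{13}+\kappa_{23}=-\tr S^2<0,\qquad\kappa_{14}=\kappa_{24}=\kappa_{34}=0 .
\]
At a zero of the Weyl tensor we would have $\kappa_{ij}=a_i+a_j$, where the $a_i$ are the diagonal entries of the Schouten tensor. The last three equalities would force $a_1=a_2=a_3$, which contradicts the two inequalities.
\end{proof}

The decisive feature of \eqref{A} is that it contains no derivative $\pa_3$. The frequency appears as a factor only in the last term.

\begin{Lem}\label{hypotheses}
The functionals
\[
G_{N,\eps}(\va)=\frac12\inp{A\va}{\va},\qquad\Ga(z)=\frac14\int\chi^2(Wz,z)\,dx
\]
satisfy the hypotheses of Theorem \ref{abstract theorem} with $\nu=\frac{m-1}2$.
\end{Lem}

\begin{proof}
The operator $A$ is symmetric because $D$ and $D_{\tilde g}$ are both symmetric with respect to $dx$. Its coefficients are supported in $\Om$. Since $N\eps\leq1$, formula \eqref{A} gives
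\[
|A\va|\leq C\eps\big(|\va|+|\nabla\va|\big),
\]
with $C$ depending only on $m$ and $\chi$. Together with \eqref{sobolev} and \eqref{decay}, this proves $(A1)$ and the first half of $(A3)$.

Let $z\in\cm$. The last identity in \eqref{bubble}, the symmetry of $B$ and the relation $(e_iz,z)=0$ give
\begin{equation}\label{energy}
G_{N,\eps}(z)=\frac1m\int(\cosh s-1)|z|^pdx+\frac N4\int\sinh^2(s)\,(Wz,z)\,dx .
\end{equation}
Here $\cosh s-1=O(\eps^2)$ and $N\sinh^2s=N\eps^2\chi^2+O(\eps^3)$, so $(A2)$ holds. Applying \eqref{energy} to the bubble $\La_Rz$ and using \eqref{decay}, we get the second half of $(A3)$.

As $z$ leaves every compact subset of $\cm$, it tends to $0$ in measure on $\Om$ by \eqref{bubble}, and it stays bounded in $L^p$. Since $p>2$, it tends to $0$ in $L^2(\Om)$. Hence $\Ga(z)\to0$.

It remains to find a negative value of $\Ga$. We have $W^2=I$, and $W$ commutes with $e_1,e_2,e_3$ and anticommutes with $e_4,\dots,e_m$. Since $m\geq4$, there is a unit spinor $\ga$ with $W\ga=-\ga$. Write $x=x'+x''\in\R^3\oplus\R^{m-3}$. The spinors $\ga$, $x'\ga$, $x''\ga$ are mutually orthogonal, so $z=z_{1,0,\ga}$ satisfies
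\[
(Wz,z)=-\rho^2\big((1-x'+x'')\ga,(1-x'-x'')\ga\big)=-\rho^2\big(1+|x'|^2-|x''|^2\big).
\]
This is negative on $\Om$, so $\Ga(z)<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm metric}}

Put $\beta=k+\frac14$. Then $\beta<\frac{m-1}2$ because $m\geq2k+2$. Take $N$ and a small $r<\frac12$ from Theorem \ref{abstract theorem}, and set
\[
B(x)=\exp\Big(\sum_{j\geq1}r^{\beta j}H(x/r^j)\Big),\qquad\tilde g=B^{-2},\qquad g=\mu^2\tilde g .
\]
The $j$-th term of the series has $C^{k,1/8}$ norm at most $C_Nr^{j/8}$. So $g\in C^{k,1/8}$, and $g\to g_{S^m}$ in this norm as $r\to0$. The annuli $r^j\Om$ are disjoint, and on each of them $\tilde g$ is a rescaled single twist. Thus $(1)$ follows from Lemma \ref{twist}.

Rescaling \eqref{A} on each annulus shows that the functional of Theorem \ref{abstract theorem} is
\[
\cj(\va)=\frac12\inp{D_{\tilde g}\va}{\va}-\frac1p\int|\va|^pdx .
\]
By \eqref{conformal} and Lemma \ref{regularity}, its critical points $\va_i$ give $C^1$ solutions $\psi_i$ on $S^m$. They satisfy
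\[
\int_{S^m}|\psi_i|^pd\vol_g=\int|\va_i|^pdx=2m\,\cj(\va_i)<2m\,c_0=\Big(\frac m2\Big)^m\om_m .
\]
Now \eqref{concentration} with $\eta\equiv1$ gives $(3)$, and also $(2)$ after we discard finitely many terms. The last assertion of Theorem \ref{abstract theorem} gives $(4)$.

Finally we recall the usual bound for $\lm_{min}^+$ (cf. \cite{Ammann}). Let $\psi=\psi_1$, let $u>|\psi|^{p-2}$ be a smooth function, and put $\hat g=u^2g$ and $\hat\psi=u^{-\frac{m-1}2}\psi$. Every eigenvalue $\lm$ of $D_{\hat g}$ satisfies $\lm_1^+(\hat g)\lm\leq\lm^2$. Expanding $\hat\psi$ in eigenspinors and using conformal covariance, we get
\[
\lm_1^+(\hat g)\leq\frac{\int|D_{\hat g}\hat\psi|^2d\vol_{\hat g}}{\int(D_{\hat g}\hat\psi,\hat\psi)\,d\vol_{\hat g}}=\frac{\int u^{-1}|\psi|^{2p-2}d\vol_g}{\int|\psi|^pd\vol_g}\leq1 .
\]
Hence $\lm_{min}^+\leq(\int u^md\vol_g)^{1/m}$. Letting $u\to|\psi|^{p-2}$ uniformly, we conclude that
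\[
\lm_{min}^+(S^m,g,\sigma)\leq\Big(\int_{S^m}|\psi|^pd\vol_g\Big)^{\frac1m}<\frac m2\om_m^{\frac1m}.
\]
This finishes the proof. \qed

\section{Non-compactness from the potential}\label{sec potential}

Here $m\geq2$, and we work in the radial setting. The functions $|x|^{-2m}$ and $(1+|x|^2)^{-m}$ are linearly independent on $\Om$. So there is a radial $K\in C_c^\infty(\Om)$ with
\begin{equation}\label{K}
\int K|x|^{-2m}dx=0,\qquad\int K(1+|x|^2)^{-m}dx>0 .
\end{equation}

\begin{Lem}\label{hypotheses 2}
The functionals $\Ga(\va)=-\frac1p\int K|\va|^pdx$ and $G_{N,\eps}=N\eps^2\Ga$ satisfy the hypotheses of Theorem \ref{abstract theorem} on $\cm_\ga$, with $\nu=\frac{m+1}2$.
\end{Lem}

\begin{proof}
By \eqref{K}, $\Ga(z_{1,0,\ga})<0$. As $\lm\to0$ or $\lm\to\infty$, the bubble $z=z_{\lm,0,\ga}$ tends to $0$ uniformly on $\Om$, so $\Ga(z)\to0$. Conditions $(A1)$ and $(A2)$ are immediate. The first half of $(A3)$ follows from \eqref{decay}, because $(p-1)\frac{m-1}2=\nu$. The second half is clear for $R\leq1$. For $R\geq1$ and $\lm$ in a compact set,
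\[
|\La_Rz|^p=\Big(\frac{m\lm R}{\lm^2+R^2|x|^2}\Big)^m=\Big(\frac{m\lm}R\Big)^m|x|^{-2m}+O(R^{-m-2})\qquad\text{on }\Om .
\]
So \eqref{K} gives $\Ga(\La_Rz)=O(R^{-m-2})$, which is more than we need.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm potential}]
Apply Theorem \ref{abstract theorem} with $\beta=\frac m2+\frac14$ and a small $r<\frac12$. We obtain radial solutions $\va_i\in X_\ga$ of $D\va=f|\va|^{p-2}\va$, where
\[
f(x)=1+N\sum_{j\geq1}r^{(m+\frac12)j}K(x/r^j).
\]
The terms of the series have disjoint supports in the unit ball, and the $j$-th has $C^m$ norm at most $Cr^{j/2}$. So $f$ is a non-constant $C^m$ function on $S^m$ with $f(0)=1$, and $f>0$ if $r$ is small. By Lemma \ref{regularity}, the $\va_i$ give $C^1$ solutions $\psi_i$ on $S^m$. Taking $\eta=f$ and $\eta=f^2$ in \eqref{concentration} proves $(2)$, and the last assertion of Theorem \ref{abstract theorem} proves $(3)$. After discarding finitely many terms, all $\psi_i$ are nontrivial.

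It remains to exclude zeros. Write $\va_i=(u+v\hat x)\ga$ and $V=f|\va_i|^{p-2}$. By \eqref{radial}, we have $u'=Vv$ and $v'=-\frac{m-1}tv-Vu$. Hence
\[
(u^2+v^2)'=-\frac{2(m-1)}t\,v^2 .
\]
So $|\va_i|$ is non-increasing in $t$, while $t^{m-1}|\va_i|$ is non-decreasing. Since $\va_i\not\equiv0$, this gives $|\va_i|\geq c_i(1+t)^{1-m}$ for some $c_i>0$. Therefore $|\psi_i|=\mu^{-\frac{m-1}2}|\va_i|$ has a positive lower bound on $\R^m$, and by continuity on all of $S^m$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{regularity}}\label{app regularity}

We split off a small critical potential, in the spirit of Brezis and Kato \cite{BK}; for smooth metrics see also \cite[Appendix]{Isobe11}. Near a point $x_0\in S^m$, take a $C^{1,\alpha}$ orthonormal frame and coordinates whose coordinate frame agrees with it at $x_0$. The equation becomes $D\psi=P\psi$ with $P=\sum c_j\pa_j+V$. Here the $c_j$ are continuous and vanish at $x_0$, and $V\in L^m$ because $|\psi|^{p-2}\in L^m$.

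Suppose that $\psi\in L^s$ with $q<s<m$. Let $\mathbf 1$ be the indicator function of a ball around $x_0$. If the ball is small, the Calder\'on--Zygmund, Sobolev and H\"older inequalities show that $T=\mathbf 1PD^{-1}$ has norm less than $1$ on both $L^q(\R^m)$ and $L^s(\R^m)$. For a cut-off function $\eta$ supported in the ball, the spinor $\phi=D(\eta\psi)\in L^q$ satisfies
\[
\phi-T\phi=[D-P,\eta]\psi\in L^q\cap L^s .
\]
The Neumann series gives $\phi\in L^s$. Since $x_0$ is arbitrary, $\psi\in W^{1,s}\subset L^{\frac{ms}{m-s}}$ on $S^m$.

Starting from $\psi\in L^p$ and iterating, we find that $\psi$, and hence $D_g\psi$, lies in $L^s$ for every $s<\infty$. By linear $L^s$ theory, $\psi\in W^{1,s}$ for every $s<\infty$. So $D_g\psi$ is H\"older continuous, and Schauder theory gives $\psi\in C^1$. \qed

\subsection{Proof of Lemma \ref{nondegenerate}}\label{app kernel}

We reduce the linearized equation to a scalar one; a similar computation for a coupled system appears in \cite{XXY}. After a translation and a dilation, $z=z_{1,0,\ga}$. We pass to the round sphere and write $D$ for its Dirac operator. There $|z|^{p-2}=\frac m2$, the unit spinor $\zeta=z/|z|$ satisfies $D\zeta=\frac m2\zeta$, and
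\[
L_zw=\Big(D-\frac m2\Big)w-\frac m{m-1}\,u\zeta,\qquad u=(w,\zeta).
\]
Thus $L_z-D$ is compact by Rellich's theorem.

The connection $\hat\nabla_v=\nabla_v+\frac12v\,\cdot$ is metric. As in \cite{Bar}, the Schr\"odinger--Lichnerowicz formula $D^2=\nabla^*\nabla+\frac{m(m-1)}4$ gives
\[
\hat\nabla^*\hat\nabla=\nabla^*\nabla-D+\frac m4=\Big(D+\frac m2-1\Big)\Big(D-\frac m2\Big).
\]
So every element of $\ker(D-\frac m2)$, and in particular $\zeta$, is $\hat\nabla$-parallel.

Let $L_zw=0$. Then $w$ is smooth. Since $(\nabla u\cdot\zeta,\zeta)=0$, we have
\[
-\Delta u=(\hat\nabla^*\hat\nabla w,\zeta)=\frac m{m-1}\Big(\Big(D+\frac m2-1\Big)(u\zeta),\zeta\Big)=mu .
\]
So $u$ lies in the space of first spherical harmonics, which has dimension $m+1$. If $u=0$, then $w$ is $\hat\nabla$-parallel and pointwise orthogonal to $\zeta$, and such spinors form a space of dimension at most $d-1$. Hence $\dim\ker L_z\leq m+d=\dim\cm$. Differentiating $\nabla\cj_0=0$ along $\cm$ gives $T_z\cm\subset\ker L_z$, so the two spaces coincide. \qed

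\begin{thebibliography}{99}

\bibitem{AM} A. Ambrosetti, A. Malchiodi, Perturbation Methods and Semilinear Elliptic Problems on $\R^n$, Progress in Math. 240, Birkh\"auser (2006).

\bibitem{Ammann} B. Ammann, The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions, Comm. Anal. Geom. 17 (2009), 429--479.

\bibitem{AGHM} B. Ammann, J.-F. Grosjean, E. Humbert, B. Morel, A spinorial analogue of Aubin's inequality, Math. Z. 260 (2008), 127--151.

\bibitem{Bar} C. B\"ar, The Dirac operator on space forms of positive curvature, J. Math. Soc. Japan 48 (1996), 69--83.

\bibitem{BM} M. Berti, A. Malchiodi, Non-compactness and multiplicity results for the Yamabe problem on $S^n$, J. Funct. Anal. 180 (2001), 210--241.

\bibitem{Brendle} S. Brendle, Blow-up phenomena for the Yamabe equation, J. Amer. Math. Soc. 21 (2008), 951--979.

\bibitem{BrMa} S. Brendle, F.C. Marques, Blow-up phenomena for the Yamabe equation II, J. Differential Geom. 81 (2009), 225--250.

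\bibitem{BK} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{DLV} R.J. Downes, M. Levitin, D. Vassiliev, Spectral asymmetry of the massless Dirac operator on a 3-torus, J. Math. Phys. 54 (2013), 111503; arXiv:1306.5689.

\bibitem{Friedrich} T. Friedrich, Dirac Operators in Riemannian Geometry, Graduate Studies in Math. 25, Amer. Math. Soc. (2000).

\bibitem{Isobe11} T. Isobe, Nonlinear Dirac equations with critical nonlinearities on compact spin manifolds, J. Funct. Anal. 260 (2011), 253--307.

\bibitem{Isobe13} T. Isobe, A perturbation method for spinorial Yamabe type equations on $S^m$ and its application, Math. Ann. 355 (2013), 1255--1299.

\bibitem{ISX} T. Isobe, Y. Sire, T. Xu, Non-compactness results for the spinorial Yamabe-type problems with non-smooth geometric data, arXiv:2306.01559.

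\bibitem{IX} T. Isobe, T. Xu, Solutions of spinorial Yamabe-type problems on $S^m$: perturbations and applications, arXiv:2304.02807.

\bibitem{KMS} M. Khuri, F.C. Marques, R. Schoen, A compactness theorem for the Yamabe problem, J. Differential Geom. 81 (2009), 143--196.

\bibitem{LTZ} T. Li, Z. Tang, Y. Zhang, Fixed-spinor radial solutions of a perturbed Euclidean spinorial Yamabe equation, arXiv:2610.21471.

\bibitem{WX} J. Wei, T. Xu, Noncompactness and a sharp dimension threshold for the spinorial Yamabe equation, arXiv:2611.38828.

\bibitem{XXY} K. Xu, T. Xu, M. Yang, Coupling perturbations of the conformal Einstein-Dirac system on round spheres, arXiv:2610.32172.

\end{thebibliography}

\end{document}
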